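# The Exact Worst-Case Predictive Risk of the Horseshoe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai and Ročková (2026) showed that the Horseshoe predictive density attains the leading term of the minimax Kullback–Leibler risk over $s$-sparse Gaussian means when $s$ is known. For unknown $s$, their guarantee needs a theta-min condition. We remove both restrictions and determine the maximal risk up to an additive $o(s)$, for a fixed global scale and for the exponential and half-Cauchy hyperpriors. All three can attain the first two terms of the minimax risk, but not the third. With $r$ the future-to-past variance ratio, every data-driven choice of the global scale exceeds the minimax risk by at least $\frac{s}{2(1+r)}\log\log(n/s)+c_rs+o(s)$, for an explicit constant $c_r$. We construct a hyperprior that attains this bound without knowing $s$. Finally, a continuous modification of the Horseshoe removes the excess and is adaptively minimax to within $o(s)$.

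## 1 Introduction

Let $Y\sim N_n(\theta,I_n)$ be observed, and let $\tilde Y\sim N_n(\theta,rI_n)$ be an independent future vector with density $p_\theta$. The mean lies in $\Theta_n(s)=\{\theta:\|\theta\|_0\le s\}$. A predictive density $\hat p$ has Kullback–Leibler (KL) risk and maximal risk
$$\rho_n(\theta,\hat p)=\mathbb E_\theta\log\frac{p_\theta(\tilde Y)}{\hat p(\tilde Y\mid Y)},\qquad \bar\rho_n(\hat p)=\sup_{\theta\in\Theta_n(s)}\rho_n(\theta,\hat p).$$
Throughout, $r>0$ is fixed, $s=s_n\ge1$ and $s/n\to0$. We write
$$v=\frac r{1+r},\quad \gamma=1-v,\quad \eta=\frac sn,\quad L=\log\frac ns,\quad \zeta=\sqrt{2L}.$$
Mukherjee and Johnstone (2015) proved that the minimax risk $R_n=\inf_{\hat p}\bar\rho_n(\hat p)$ satisfies $R_n\sim\gamma sL$.

For known $s$, this leading term is attained by Bayes rules under discrete priors (Gangopadhyay and Mukherjee, 2019; Mukherjee and Johnstone, 2022). For unknown $s$, Ročková (2023) obtained the rate $sL$ with hierarchical spike-and-slab priors. Zhai and Ročková (2026) studied the Horseshoe prior of Carvalho, Polson and Scott (2010),
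$$\theta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1).\tag{1.1}$$
Their main theorem gives $\bar\rho_n\le(1+o(1))\gamma sL$ for $\tau=\eta L^\alpha$ with $0\le\alpha<1/2$. With an exponential hyperprior on $\tau$, they bound the risk by $O(s\sqrt L)$, provided that every nonzero $|\theta_i|$ exceeds $c_0\sqrt{2\log n}$ for some $c_0>\sqrt6$.

More is known under squared error. Johnstone (1994) found the second term of the minimax risk. Van der Pas, Szabó and van der Vaart (2017) proved adaptive contraction rates for the Horseshoe. Han (2026) derived higher-order risk comparisons and the best deterministic global scale. Wakayama (2026) proved first-order sharp minimaxity of hierarchical posterior means, and described how the hyperprior affects the order of the risk at null coordinates. These results do not cover predictive loss.

A first-order result cannot rank hyperpriors, or show whether learning $\tau$ has a cost. We settle both questions by computing the risk through order $s$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function, let $Z\sim N(0,1)$, and put
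$$a=\Phi^{-1}(v),\qquad \kappa=(2/\pi)^{3/2},\qquad H=\log(\gamma\sqrt{2\pi e})+\frac{a\phi(a)}{2\gamma}.$$
Here $H$ is the entropy of $Z$ given $Z>a$. Define
$$\mathcal R=\gamma\log\frac{2en}{s}-\phi(a)(\zeta-a),\qquad \Delta(\beta)=\gamma\{\log(\beta\zeta)-H\},\qquad\beta_*=1-\sqrt v.\tag{1.2}$$
Our benchmark is $R_n=s\mathcal R+o(s)$, which we verify in Theorem 4.1. The table gives the excess $(\bar\rho_n-R_n)/s$ up to $o(1)$, over the whole class $\Theta_n(s)$.

| Procedure | Uses $s$ | Excess per signal |
|---|---|---|
| Horseshoe, best fixed $\tau$ | yes | $\Delta(\beta_*)=\frac\gamma2\log L+O(1)$ |
| Horseshoe, exponential hyperprior | no | $\Delta(1+\sqrt v\zeta/\kappa)=\gamma\log L+O(1)$ |
| Horseshoe, half-Cauchy hyperprior | no | $\Delta(1)$ |
| Horseshoe, hyperprior (3.2) | no | $\Delta(\beta_*)$ |
| Horseshoe, any data-driven $\tau$ | may | at least $\Delta(\beta_*)$ |
| Shifted Horseshoe (4.1) | no | $0$ |

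Section 2 treats a fixed global scale, and Section 3 treats unknown sparsity. Section 4 introduces the shifted prior. All proofs are in the appendices.

**Conventions.** Section 2 allows any $s\ge1$. The theorems of Sections 3 and 4, and the table, assume $s\to\infty$. For bounded $s$ they hold with $O(1)$ in place of $o(s)$. The positive constants $c,C$ may depend on $r$ and on quantities declared fixed, but not on $n$, $s$ or $\theta$.

## 2 Horseshoe Prior with a Fixed Global Scale

### 2.1 Risk Decomposition

For a prior $P$ on $\mathbb R^n$ and $t>0$, let
$$\Lambda_t(x)=\int\exp\{x^\top\vartheta/\sqrt t-\|\vartheta\|^2/(2t)\}\,P(d\vartheta).$$
Put $X=\sqrt v(Y+\tilde Y/r)\sim N_n(\theta/\sqrt v,I_n)$. Bayes' formula gives $\hat p(\tilde Y\mid Y)/p_0(\tilde Y)=\Lambda_v(X)/\Lambda_1(Y)$, and hence
$$\rho_n(\theta,\hat p)=\frac{\|\theta\|^2}{2r}+\mathbb E\log\Lambda_1(Y)-\mathbb E\log\Lambda_v(X).\tag{2.1}$$
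This is the usual decomposition (George, Liang and Xu, 2006; Mukherjee and Johnstone, 2015; Ročková, 2023). Rescaling $P$ by a constant leaves it unchanged.

Let $\hat p_\tau$ be the predictive density under (1.1). For this prior, $\Lambda_1(y)=\prod_iB_\tau(y_i)$ and $\Lambda_v(x)=\prod_iB_{\tau/\sqrt v}(x_i)$, where
$$B_\tau(y)=\int_0^\infty b_x(y)\frac{2\tau\,dx}{\pi(\tau^2+x^2)},\qquad b_x(y)=\frac1{\sqrt{1+x^2}}\exp\Big\{\frac{x^2y^2}{2(1+x^2)}\Big\}.$$
Define $K(\tau)=-\mathbb E\log B_\tau(Z)$, $\psi_\tau=\tau\partial_\tau\log B_\tau$, $\zeta_\tau=\sqrt{2\log(1/\tau)}$, and
$$G(y)=1+\frac1\pi\int_0^1u^{-3/2}(e^{uy^2/2}-1)\,du .$$

**Lemma 2.1 (Bayes factor).**

(a) For all $\tau>0$,
$$(1-3\tau)(1+\tau G)\le B_\tau\le1+\tau G,\qquad |B_\tau-1|\le\tau G,\qquad|\psi_\tau|\le\min(1,3\tau G).$$

(b) $B_\tau(0)$ decreases in $\tau$, and $B_\tau(0)\le B_\tau(y)\le B_\tau(0)e^{y^2/2}$. For fixed $y$, $B_\tau(y)\sim\frac2\pi e^{y^2/2}\tau^{-1}\log\tau$ as $\tau\to\infty$.

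(c) $K$ is positive, continuous and strictly increasing. As $\tau\to0$, $K(\tau)\sim\kappa\tau/\zeta_\tau$ and $\mathbb E\psi_\tau^2(Z)=O(\tau/\zeta_\tau)$.

*Proof.* See Appendix A.1.

The constant $\kappa$ also appears in the null mean of the score, computed by van der Pas et al. (2017, Proposition C.2).

### 2.2 The Least Favorable Signal

The next lemma locates the worst signal at $\theta=\sqrt v(\zeta-a)$. It allows different scales in the two logarithms of (2.1), which is needed when $\tau$ is random.

**Lemma 2.2 (Signal risk).** Let $L\to\infty$ be any sequence, $\zeta=\sqrt{2L}$ and $\mu_*=\zeta-a$. Suppose that $\log(1/\bar\tau)\sim L$ and $\log(1/\sigma)=L+O(\log L)$. Define
$$U_h(\mu)=\frac\gamma2\mu^2+\mathbb E\log\{1+\bar\tau G(\sqrt v\mu+Z)\}-\mathbb E\log\{1+h(\mu+Z)\},$$
$$V(\sigma)=\gamma\log\frac{\pi L}{\sigma}-\phi(a)\zeta+\frac{a\phi(a)-\gamma}2 .$$

(a) If $h=\sigma G$, then $\sup_\mu U_h(\mu)=V(\sigma)+o(1)$. Moreover,
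$$\frac\gamma2\mu_*^2-\mathbb E\log\{1+h(\mu_*+Z)\}=V(\sigma)+o(1),\qquad \mathbb E\frac{h(\mu_*+Z)}{1+h(\mu_*+Z)}\to\gamma .$$

(b) If $h(x)=\sigma G(x)+e^{-L-\mu_*^2/2}\cosh(\mu_*x)$, then
$$\sup_\mu U_h(\mu)\le\gamma(L+\log2)-\phi(a)\mu_*+o(1).$$

*Proof.* See Appendix A.2.

### 2.3 Exact Maximal Risk

For $\beta>0$, let $\tau_n(\beta)=\gamma\sqrt v\,\eta\zeta/(\kappa\beta)$. With $L=\log(n/s)$ again, substitution gives
$$\frac{n\kappa\beta}{\sqrt v\,\zeta}\,\tau_n(\beta)=\gamma s,\qquad V\big(\tau_n(\beta)/\sqrt v\big)+\gamma=\mathcal R+\Delta(\beta).\tag{2.2}$$

**Theorem 2.1.** For any sequence $\tau\to0$,
$$\bar\rho_n(\hat p_\tau)=s\Big\{\gamma\log\frac{\pi\sqrt v\log(1/\tau)}\tau-\phi(a)\zeta_\tau+\frac{a\phi(a)-\gamma}2+o(1)\Big\}+(1+o(1))\frac{\beta_*\kappa n\tau}{\sqrt v\,\zeta_\tau}.$$
In particular, for fixed $x>0$ and $\tau=x\tau_n(\beta_*)$,
$$\bar\rho_n(\hat p_\tau)=s\{\mathcal R+\Delta(\beta_*)+\gamma(x-1-\log x)+o(1)\}.$$
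A positive sequence $\tau$ satisfies $\bar\rho_n(\hat p_\tau)\sim\gamma sL$ if and only if $\log(1/\tau)\sim L$ and $\tau=o(\eta L^{3/2})$.

*Proof.* See Appendix A.3.

**Remark 2.1.** The calibration $\tau=\eta L^\alpha$ is therefore first-order minimax exactly when $\alpha<3/2$. For $\alpha\le1/2$, its maximal risk is
$$s\{\gamma L-\phi(a)\sqrt{2L}+\gamma(1-\alpha)\log L+O(1)\}.$$
This lies below the bound of Zhai and Ročková (2026) by at least a constant multiple of $s\sqrt L$.

**Remark 2.2.** The best scale is $\tau_n(\beta_*)=\frac12\pi^{3/2}(v+\sqrt v)\,\eta\sqrt L$. As $r\to\infty$, this expression tends to $\pi^{3/2}\eta\sqrt L$, the scale found by Han (2026) for squared error. The boundary $\alpha=3/2$ also agrees with that paper.

## 3 Adaptation to Unknown Sparsity

Now let $\tau$ have density $f$, and write $\hat p_f$ for the predictive density. Then $\Lambda_1$ and $\Lambda_v$ are the $f$-mixtures of the products in Section 2.1. We control these mixtures directly, so we need no concentration result for the posterior of $\tau$. The main tool is a bound on the null coordinates that holds for all $\tau$ at once.

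**Lemma 3.1 (Noise coordinates).** Fix $\epsilon\in(0,1]$. Let $\mathcal N$ be a set of $m\ge n/2$ indices with $\theta_i=0$, and let $S_\tau(y)=\sum_{i\in\mathcal N}\log B_\tau(y_i)$. There are constants $M\ge e$, $c$, $C$ and a random variable $W\ge0$ with $\mathbb EW\le C$ such that the following hold.

(a) For all $\tau\le M/\sqrt v$,
$$|S_\tau(Y)+mK(\tau)|\le W+\tfrac12\{nK(\tau)\}^{3/4},$$
and likewise for $S_\tau(X)$.

(b) For all $\tau\ge M$,
$$S_\tau(Y)\le W-\tfrac n4\log\tau,\qquad S_{\tau/\sqrt v}(X)-S_{\epsilon\tau}(Y)\le W-cn.$$

*Proof.* See Appendix B.1.

We first consider proper hyperpriors of the form
$$f(\tau)\propto e^{-\nu_n\tau}f_0(\tau),\qquad0\le\nu_n\le n,\tag{3.1}$$
where $f_0$ is fixed and nonincreasing, with $f_0(0+)=1$. The half-Cauchy has $\nu_n=0$. The exponential hyperprior of Zhai and Ročková has $\nu_n=n$ and $f_0=1$.

**Theorem 3.1.** Under (3.1),
$$\bar\rho_n(\hat p_f)=s\{\mathcal R+\Delta(\beta_n)\}+o(s),\qquad\beta_n=1+\frac{\sqrt v\,\zeta\,\nu_n}{\kappa n}.$$

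*Proof.* See Appendices B.2 and B.3.

Since $\beta_n\ge1>\beta_*$, each of these hyperpriors pays at least $\gamma\log(1/\beta_*)$ per signal for not knowing $s$. The reason is visible in (2.1). For fixed $\tau$, the null coordinates cost $n\{K(\tau/\sqrt v)-K(\tau)\}$. When the signals are too weak to be detected from $Y$, the mixture $\Lambda_1$ is dominated by much smaller scales, and the subtracted term is lost. This suggests restoring it through the hyperprior:
$$f_*(\tau)\propto\exp\Big[\Big\{1-\frac1{\log(e/\tau)}\Big\}nK(\tau)-\{nK(\tau)\}^{3/4}\Big],\qquad0<\tau\le1.\tag{3.2}$$
This density depends on neither $s$ nor $r$.

**Theorem 3.2.** The hyperprior (3.2) satisfies
$$\bar\rho_n(\hat p_{f_*})=s\{\mathcal R+\Delta(\beta_*)\}+o(s).$$
Conversely, let $\hat p(\tilde y\mid y)=\int\hat p_\tau(\tilde y\mid y)\,Q(d\tau\mid y)$, where $Q$ is any probability kernel on $(0,\infty)$, possibly depending on $n$, $s$ and $r$. Then
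$$\bar\rho_n(\hat p)\ge s\{\mathcal R+\Delta(\beta_*)\}-o(s).$$

*Proof.* See Appendices B.2 and B.3.

**Remark 3.1.** The converse covers every hyperprior, every empirical Bayes plug-in and every fixed $\tau$. The excess $\frac\gamma2s\log L$ is thus due to the Horseshoe family itself, and cannot be removed by tuning.

The same estimates sharpen the theta-min theorem of Zhai and Ročková, replacing the rate $s\sqrt L$ by an exact multiple of $s$ under a weaker condition.

**Theorem 3.3.** Fix $c_0>1$, and let $\Theta_n'$ consist of those $\theta\in\Theta_n(s)$ whose nonzero entries satisfy $|\theta_i|\ge c_0\zeta$. For $f(\tau)=ne^{-n\tau}$,
$$\sup_{\theta\in\Theta_n'}\rho_n(\theta,\hat p_f)=\frac s2\log(1+1/r)+o(s).$$
No predictive density has maximal risk below $\frac s2\log(1+1/r)$ on $\Theta'_n$.

*Proof.* See Appendix B.4.

Wakayama (2026) proves a related oracle property for the posterior mean under squared error.

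## 4 Closing the Gap with a Shifted Horseshoe

The excess $\Delta(\beta_*)$ has a simple interpretation. The Horseshoe spreads its tail mass over a range of order $\zeta$ beyond the detection threshold. A least favorable signal overshoots that threshold by only $O(1)$. We therefore move a little prior mass to the least favorable location, in the spirit of the discrete priors of Mukherjee and Johnstone (2022).

Given $\tau\in(0,1/2]$, let the coordinates be independent, with
$$\theta_i=\xi_i+\vartheta_i,\qquad \mathbb P(\xi_i=0)=1-\tau,\qquad\mathbb P\{\xi_i=\pm\sqrt v(\zeta_\tau-a)\}=\tau/2\ \text{ each}.\tag{4.1}$$
Here $\vartheta_i$ is independent of $\xi_i$ and follows (1.1). Give $\tau$ the density
$$f_+(\tau)\propto(1+n\tau)^{-2}\exp\{-n\tau/\log(1/\tau)\}.$$
The resulting prior is absolutely continuous and does not involve $s$. Denote its predictive density by $\hat p_+$.

**Theorem 4.1.** We have $R_n=s\mathcal R+o(s)$ and $\bar\rho_n(\hat p_+)=R_n+o(s)$.

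*Proof.* See Appendix C.

## 5 Concluding Remarks

Over the full sparse class, the hierarchical Horseshoe attains the first two terms of the minimax predictive risk without knowledge of $s$. Hyperpriors differ from the third term on. The half-Cauchy has half the leading excess of the exponential, and (3.2) is optimal through order $s$. A small shift of prior mass removes the remaining excess.

The comparisons are asymptotic. Since $\log\log(n/s)$ grows very slowly, they need not determine the ranking at moderate dimensions. For bounded $s$, we have determined the hierarchical risks only up to $O(1)$.

## Appendix A Proofs for Section 2

Laplace's method at $u=1$ gives $G(y)\sim\frac2\pi e^{y^2/2}/y^2$ as $|y|\to\infty$. Hence $G(y)\asymp e^{y^2/2}/(1+y^2)$ on $\mathbb R$. The inequality $1+(x+y)^2\le2(1+x^2)(1+y^2)$ and dominated convergence then give
$$\mathbb E\log G(\mu+Z)=\frac{\mu^2+1}2-\log(1+\mu^2)+\log\frac2\pi+e(\mu),\tag{A.1}$$
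where $e(\mu)$ is bounded and tends to zero as $|\mu|\to\infty$. We write $F(x)=x-1-\log x$. For $x\ge1/2$, we have $0\le F(x)\le\min\{x,(x-1)^2\}$.

### A.1 Proof of Lemma 2.1

(a) First,
$$0\le1-B_\tau(0)\le\frac{2\tau}\pi\int_0^\infty\frac{1-(1+x^2)^{-1/2}}{x^2}\,dx=\frac{2\tau}\pi .$$
The substitution $u=x^2/(1+x^2)$ gives
$$B_\tau(y)-B_\tau(0)=\frac\tau\pi\int_0^1\frac{e^{uy^2/2}-1}u\cdot\frac u{u+\tau^2(1-u)}\,\frac{du}{\sqrt u}\le\tau\{G(y)-1\}.$$
Both factors in the integrand increase in $u$. Under the density $1/(2\sqrt u)$, the second has mean at least $1-\pi\tau/2$. By Chebyshev's association inequality, the left side is at least $(1-\pi\tau/2)\tau\{G(y)-1\}$. Since $1+\tau G\le(1+\tau)\{1+\tau(G-1)\}$, the two-sided bound follows.

The same estimates show that $|b_x(y)-1|$ has mean at most $\tau G(y)$ under the half-Cauchy law of $x$. Applying $\tau\partial_\tau$ multiplies the density of this law by $(x^2-\tau^2)/(x^2+\tau^2)\in[-1,1]$. Hence $|B_\tau-1|\le\tau G$ and $|\tau\partial_\tau B_\tau|\le\min(B_\tau,\tau G)$. For $\tau\le1$ we have $B_\tau\ge1-2/\pi>1/3$, which gives the bound on $\psi_\tau$. For $\tau>1$ we have $3\tau G>1$, so $|\psi_\tau|\le1$ suffices.

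(b) The function $b_x(0)$ decreases in $x$, and $b_x(0)\le b_x(y)\le b_x(0)e^{y^2/2}$. For the limit, use $b_x(y)\sim e^{y^2/2}/x$ as $x\to\infty$, together with
$$\int_1^\infty\frac{\tau\,dx}{x(\tau^2+x^2)}=\frac{\log(1+\tau^2)}{2\tau}.$$

(c) $K$ is a nonzero KL divergence, and it is continuous by dominated convergence. By (2.1), $K(\tau/\sqrt v)-K(\tau)$ is the univariate risk at zero. This is positive for every $v\in(0,1)$, so $K$ is strictly increasing.

Since $\mathbb EB_\tau(Z)=1$, we have $K(\tau)=\mathbb EF(B_\tau(Z))$. With $t=\zeta_\tau$, the asymptotics of $G$ give
$$\tau^2\mathbb E[G^2;|Z|\le t]=O(\tau/t^5),\qquad\mathbb E[G;|Z|>t]\sim\kappa/t,$$
$$\mathbb E[\sqrt{\tau G};|Z|>t]=O(\tau/t^2),\qquad\mathbb P(|Z|>t)\le\tau/t .$$
On $|Z|\le t$, use $F(B_\tau)\le\tau^2G^2$. On $|Z|>t$, use $B_\tau-1=\tau G+O(\tau)(1+\tau G)$ and $|\log B_\tau|\le C\sqrt{\tau G}$. This proves $K(\tau)\sim\kappa\tau/t$. The same split, with (a), bounds $\mathbb E\psi_\tau^2(Z)$. ∎

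Put $k(\tau)=\tau/\sqrt{\log(e+1/\tau)}$. On any fixed interval $(0,M]$, part (c) implies
$$K(\tau)\asymp k(\tau),\qquad\mathbb E\psi^2_\tau(Z)\le Ck(\tau),\qquad K(\tau)\ge c\tau/\zeta\ \text{ whenever }\tau\ge\eta^2.\tag{A.2}$$

### A.2 Proof of Lemma 2.2

By symmetry, take $\mu\ge0$. Fix a small $\delta>0$ with $\sqrt v(1+2\delta)<1$.

**Large signals: $\mu\ge(1+\delta)\zeta$.** Write $1+\bar\tau G=G\cdot(1/G+\bar\tau)$. The second factor is at most $2$. When $|y|\ge\sqrt v(1+\delta/2)\zeta$, it is at most $\exp\{-v(1+\delta/2)^2L+o(L)\}$. This event has probability $1-o(1)$ for $y=\sqrt v\mu+Z$, uniformly in $\mu$. Using $1+h\ge\sigma G$ and (A.1), the terms in $\mu^2$ cancel, and
$$U_h(\mu)\le L-v(1+\delta/2)^2L+o(L)\le(\gamma-v\delta)L+o(L).$$

**Small signals.** For $\mu\le(1+\delta)\zeta$, the middle term of $U_h$ is $o(1)$ uniformly. Indeed, $\bar\tau G(y)\to0$ uniformly on $|y|\le\sqrt v(1+2\delta)\zeta$. Outside this set, the integrand is at most $C+y^2/2$, and $|Z|>\sqrt v\delta\zeta$. In particular, $U_h(\mu)\le(1-\delta)^2\gamma L+o(1)$ for $\mu\le(1-\delta)\zeta$.

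The values claimed in the lemma are $\gamma L(1+o(1))$, so neither range affects the supremum.

**Signals near the threshold: $\mu=\zeta-t$ with $|t|\le\delta\zeta$.** Uniformly in $w\ge0$,
$$\log h(\zeta+w)\ge\zeta w+P(w)-o(1),\tag{A.3}$$
where in cases (a) and (b), respectively,
$$P(w)=\frac{w^2}2-\frac{2w}\zeta+L+\log\frac\sigma{\pi L},\qquad P(w)=-aw-\frac{a^2}2-\log2 .$$
The first follows from the asymptotics of $G$ and $\log(1+w/\zeta)\le w/\zeta$. The second follows from $\cosh x\ge e^x/2$.

Apply $\log(1+h)\ge1\{w>0\}\log h$ with $w=Z-t$. This gives
$$U_h(\mu)\le\gamma L-\zeta J(t)+Q(t)+o(1),$$
where
$$J(t)=\gamma t+\mathbb E(Z-t)_+,\qquad Q(t)=\frac{\gamma t^2}2-\mathbb E[P(Z-t);Z>t].$$
The function $J$ has $J''=\phi$, $J'(a)=0$ and $J(a)=\phi(a)$. With $d=|t-a|$, it follows that $J(t)-J(a)\ge c\min(d,d^2)$. Also, $|Q'(t)|\le C(\log\zeta+|t|)$. Therefore
$$-\zeta\{J(t)-J(a)\}+Q(t)-Q(a)\le-c\zeta\min(d,d^2)+Cd(\log\zeta+d),$$
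with $c,C$ independent of $\delta$. For $d\le1$, the right side is at most $C\zeta^{-1}\log^2\zeta$. For $1\le d\le\delta\zeta+|a|$, it is negative if $\delta$ is small and $\zeta$ is large. Hence
$$\sup_\mu U_h(\mu)\le\gamma L-\zeta\phi(a)+Q(a)+o(1).$$
Both upper bounds now follow from
$$\mathbb E(Z-a)_+=\phi(a)-a\gamma,\qquad\mathbb E(Z-a)_+^2=(1+a^2)\gamma-a\phi(a).$$

**Equality in (a).** Take $t=a$ and $w=Z-a$. On $w>0$, the difference between the two sides of (A.3) has expectation $o(1)$. For $|w|\le\zeta$, we have $\log h(\zeta+w)=\zeta w+w^2/2+O(\log\zeta)$, so
$$0\le\log(1+h)-1\{w>0\}\log h\le\log(1+\zeta^Ce^{-\zeta|w|/2}).$$
The right side has integral $O(\zeta^{-1}\log^2\zeta)$. For $|w|>\zeta$, the difference is at most $C+w^2$ and contributes $o(1)$.

This proves the first formula at $\mu_*$. Since the middle term of $U_h$ is nonnegative, it also gives $U_h(\mu_*)\ge V(\sigma)-o(1)$. Finally, $h/(1+h)\to1\{Z>a\}$ almost surely, and $\mathbb P(Z>a)=\gamma$. ∎

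### A.3 Proof of Theorem 2.1

The risk is additive over coordinates. By (2.1) and Lemma 2.1(a), the univariate risk at $\theta$ is $U_h(\theta/\sqrt v)+O(\tau)$, with $\bar\tau=\tau$ and $h=\tau G/\sqrt v$. Its supremum is given by Lemma 2.2(a), with $\log(1/\tau)$ in place of $L$. The univariate risk at zero is
$$K(\tau/\sqrt v)-K(\tau)\sim\beta_*\kappa\tau/(\sqrt v\zeta_\tau).$$
This proves the first formula. The second follows from (2.2), since there $\zeta_\tau=\zeta+o(1)$.

The two conditions on $\tau$ are sufficient by the first formula. For necessity, note that the risk at zero is positive and continuous in $\tau$. It tends to $\frac12\log(1/v)$ as $\tau\to\infty$, by Lemma 2.1(b) and $|\psi_\tau|\le1$. Since $sL=o(n)$, first-order minimaxity forces $\tau\to0$.

The noise term must be $O(sL)$, which gives $\log(1/\tau)\ge(1-o(1))L$. The signal term is then at least $(1-o(1))\gamma sL$. So $\log(1/\tau)\sim L$ and the noise term is $o(sL)$, which are the stated conditions. ∎

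## Appendix B Proofs for Section 3

From now on, "rem" denotes a quantity that is $o(s)+O(s^{3/4})$ for fixed $\epsilon$, uniformly in $\theta$. It is $o(s)$ if $s\to\infty$, and $O(1)$ if $s$ is bounded.

### B.1 Proof of Lemma 3.1

We begin with (b). If $T$ is a sum of i.i.d. terms with mean $-d<0$ and variance $\varsigma^2$, then $\mathbb ET_+\le\varsigma^2/(4d)$. This follows from $(x-y)_+\le x^2/(4y)$ for $y>0$.

Choose $M$ so that $\log B_\tau(0)\le-1-\frac12\log\tau$ for $\tau\ge M$. Then
$$S_\tau(Y)\le\sum_{\mathcal N}(Y_i^2/2-1)-\frac n4\log\tau,$$
and the positive part of the sum has bounded mean.

Next, Lemma 2.1(b) shows that $\log B_{\tau/\sqrt v}(X_i)-\log B_{\epsilon\tau}(Y_i)$ is at most $X_i^2/2$. As $\tau\to\infty$, it tends to $(X_i^2-Y_i^2)/2+\log(\epsilon\sqrt v)$. Its supremum $D_i$ over $\tau\ge M$ therefore has finite variance. By dominated convergence, $\mathbb ED_i=-2d<0$ once $M$ is large enough. Then $\sum_{\mathcal N} D_i\le\{\sum_{\mathcal N}(D_i+d)\}_+-md$, which proves (b).

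For (a), put $A_t=\sum_{\mathcal N}\{\psi_t(Y_i)-\mathbb E\psi_t(Z)\}$, so that
$$S_\tau(Y)+mK(\tau)=\int_0^\tau A_t\,\frac{dt}t .$$
Rosenthal's (1970) inequality states that centred i.i.d. variables satisfy
$$\mathbb E\Big|\sum_{i\le m}\xi_i\Big|^9\le C\{m\mathbb E|\xi_1|^9+(m\mathbb E\xi_1^2)^{9/2}\}.$$
With $|\psi_t|\le1$ and (A.2), it gives $\|A_t\|_9\le C(u^{1/9}+u^{1/2})$, where $u=nk(t)$. Define
$$W_0=\int_0^{M/\sqrt v}|A_t|\{1+nk(t)\}^{-2/3}\,\frac{dt}t .$$
Since $k(t)/t$ increases, $dt/t\le du/u$. Minkowski's inequality yields
$$\|W_0\|_9\le C\int_0^\infty(u^{1/9}+u^{1/2})(1+u)^{-2/3}\,\frac{du}u<\infty .$$
By monotonicity of $k$, (A.2) and Young's inequality,
$$|S_\tau(Y)+mK(\tau)|\le W_0\{1+nk(\tau)\}^{2/3}\le C(W_0+W_0^9)+\tfrac12\{nK(\tau)\}^{3/4}.$$
The same argument applies to $X$. Let $W$ be the sum of the four nonnegative variables obtained. ∎

### B.2 Upper Bounds in Theorems 3.1 and 3.2

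Let $f$ be the unnormalized function in (3.1) or (3.2), and let $\beta=\beta_n$ or $\beta=\beta_*$, respectively. Put
$$\tau_0=\tau_n(\beta),\qquad\sigma=\tau_0/\sqrt v,\qquad\bar\tau=\eta L^3 .$$
Then $c\eta\le\tau_0\le C\eta\zeta$. Given $\theta\in\Theta_n(s)$, choose a set $\mathcal S$ of exactly $s$ indices containing its support. Let $\mathcal N$ be its complement and $m=n-s$.

**Lower bound on $\Lambda_v$.** Fix $\epsilon\in(0,1)$ and let $I=[\tau_0,(1+\epsilon)\tau_0]$. Lemma 2.1(c) and (2.2) give, for either hyperprior and uniformly on $I$,
$$\log f(\tau)-mK(\tau/\sqrt v)=-\gamma s\,\tau/\tau_0+\text{rem}.$$
Restrict the mixture to $I$, and apply Jensen's inequality with the uniform law on $I$. By Lemma 2.1(a),
$$\mathbb E\log\Lambda_v(X)\ge\log(\epsilon\tau_0)-(1+\epsilon)\gamma s+\sum_{\mathcal S}\mathbb E\log\{1+\sigma G(X_i)\}-\text{rem}.\tag{B.1}$$

**Upper bound on $\Lambda_1$.** Since $B_\tau\le(1+\bar\tau G)\max(1,\tau/\bar\tau)$,
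$$\Lambda_1(Y)\le\prod_{\mathcal S}\{1+\bar\tau G(Y_i)\}\int e^{E(\tau)}d\tau,\qquad E(\tau)=S_\tau(Y)+s\log_+(\tau/\bar\tau)+\log f(\tau).$$
We claim that
$$\int e^{E(\tau)}d\tau\le C\tau_0e^{W+o(s)}.\tag{B.2}$$
For $\bar\tau\le\tau\le M$, (A.2) gives
$$s\log(\tau/\bar\tau)\le n\tau/L^3\le CL^{-5/2}nK(\tau).\tag{B.3}$$

*Hyperprior (3.1).* For $\tau\le M$, Lemma 3.1(a) and (B.3) give
$$E(\tau)\le W+C-\tfrac12nK(\tau)-\nu_n\tau .$$
For $\tau_0\le\tau\le M$, (A.2) and (2.2) give $\frac12nK(\tau)+\nu_n\tau\ge c\tau/\tau_0$. So the integral over $(0,M]$ is at most $C\tau_0e^W$.

For $\tau\ge M$, Lemma 3.1(b) and $sL=o(n)$ give $E(\tau)\le W-\frac n8\log\tau$. This range contributes at most $e^WM^{1-n/8}\le\tau_0e^W$ for large $n$.

*Hyperprior (3.2).* Lemma 3.1(a) gives
$$E(\tau)\le W-\tfrac12\{nK(\tau)\}^{3/4}+\Big[sK(\tau)+s\log_+\frac\tau{\bar\tau}-\frac{nK(\tau)}{\log(e/\tau)}\Big].$$
For $\tau\le\bar\tau$, the bracket is at most $sK(\bar\tau)=o(s)$. For $\tau\ge\bar\tau$, it is at most $nK(\tau)(\eta+CL^{-5/2}-L^{-1})$, which is negative. Since $nK(\tau)\ge c\tau/\tau_0$ for $\tau\ge\tau_0$, (B.2) follows.

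**Conclusion.** Insert (B.1) and (B.2) in (2.1). The terms $\log\tau_0$ cancel. With $h=\sigma G$, Lemma 2.2(a) and (2.2) give
$$\rho_n(\theta,\hat p_f)\le\sum_{\mathcal S}U_h(\theta_i/\sqrt v)+(1+\epsilon)\gamma s+\text{rem}\le s\{\mathcal R+\Delta(\beta)+\epsilon\gamma\}+\text{rem}.$$
Since $\epsilon$ is arbitrary, the upper bounds follow. ∎

### B.3 Lower Bounds in Theorems 3.1 and 3.2

Let $\theta$ equal $\sqrt v\mu_*$ on a set $\mathcal S$ of size $s$ and zero elsewhere, where $\mu_*=\zeta-a$. Put $m=n-s$. For the kernel rules of Theorem 3.2, set $\epsilon=1$ and $\nu=0$. For (3.1), fix $\epsilon\in(0,1)$ and set $\nu=(1-\epsilon)\nu_n$. In both cases,
$$\log\frac{\hat p(\tilde Y\mid Y)}{p_0(\tilde Y)}\le\log\frac1\epsilon+\sup_{\tau>0}T(\tau),\qquad T(\tau)=\sum_{i=1}^n\log\frac{B_{\tau/\sqrt v}(X_i)}{B_{\epsilon\tau}(Y_i)}-\nu\tau .\tag{B.4}$$
For kernel rules, this says that an average is at most a supremum. For (3.1), replace $\tau$ by $\epsilon\tau$ in the integral $\Lambda_1$, and use $f(\epsilon\tau)\ge e^{\nu\tau}f(\tau)$.

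Define
$$\beta=1-\epsilon\sqrt v+\frac{\sqrt v\zeta\nu}{\kappa n},\qquad\tau_0=\tau_n(\beta),\qquad\sigma=\frac{\tau_0}{\sqrt v},\qquad x=\frac\tau{\tau_0},$$
$$T_0=\sum_{\mathcal S}\log\{1+\sigma G(X_i)\},\qquad q_i=\frac{\sigma G(X_i)}{1+\sigma G(X_i)} .$$
For $\tau\le M$, we have $-\log B_{\epsilon\tau}\le C\tau$. Lemmas 2.1(a) and 3.1(a) then give
$$T(\tau)\le T_0+\sum_{\mathcal S}\log\{1+q_i(x-1)\}-\mathcal C(\tau)+Cs\tau+2W+C\{nK(\tau)\}^{3/4},$$
where $\mathcal C(\tau)=m\{K(\tau/\sqrt v)-K(\epsilon\tau)\}+\nu\tau\ge0$.

By Lemma 2.1(c) and (2.2), $\mathcal C(\tau)\sim\gamma sx$ uniformly for $x$ in compact subsets of $(0,\infty)$. Lemma 2.1(c) also gives $K(\tau/\sqrt v)-K(\epsilon\tau)\ge cK(\tau)$ on $(0,M]$. With (A.2), this yields
$$\mathcal C(\tau)\ge c_1\{nK(\tau)+sx\}\qquad(\tau_0\le\tau\le M)$$
for some constant $c_1>0$. Fix $A\ge1$ so large that $\log x-c_1x/2\le-\gamma$ for all $x\ge A$. We consider three ranges.

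**Range $x\le A$.** Here $\mathcal C(\tau)\ge\gamma sx-o(s)$ uniformly, and $nK(\tau)=O(s)$. Using $\log(1+y)\le y$,
$$T(\tau)\le T_0-\gamma s+A\Big|\sum_{\mathcal S}(q_i-\gamma)\Big|+2W+\text{rem}.$$
The $q_i$ are i.i.d. in $[0,1]$, with mean $\gamma+o(1)$ by Lemma 2.2(a). So the absolute value has mean at most $o(s)+\sqrt s$.

**Range $x\ge A$, $\tau\le M$.** The sum of logarithms is at most $s\log x$. Also, $s\tau=o(sx)$ and $C(nK)^{3/4}\le c_1nK+C'$. Hence
$$T(\tau)\le T_0-\gamma s+2W+C'.$$

**Range $\tau\ge M$.** Lemmas 2.1(b) and 3.1(b) give $T(\tau)\le\sum_{\mathcal S}X_i^2/2+W-cn$. Since $T_0\ge0$ and $sL=o(n)$, for large $n$ we have
$$T(\tau)\le T_0-\gamma s+W+\Big|\sum_{\mathcal S}\{(X_i-\mu_*)^2-1\}\Big| .$$
The last term has mean at most $\sqrt{2s}$.

**Conclusion.** The three ranges give $\mathbb E\sup_\tau T(\tau)\le\mathbb ET_0-\gamma s+\text{rem}$. By (B.4), Lemma 2.2(a) and (2.2),
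$$\rho_n(\theta,\hat p)\ge\frac{\gamma s\mu_*^2}2-\mathbb ET_0+\gamma s-\text{rem}=s\{\mathcal R+\Delta(\beta)\}-\text{rem}.$$
For kernel rules, $\beta=\beta_*$. These rules include $\hat p_{f_*}$. For (3.1), $\beta\ge(1-\epsilon)\beta_n$, so $\Delta(\beta)\ge\Delta(\beta_n)+\gamma\log(1-\epsilon)$. Since $\epsilon$ is arbitrary, the proof is complete. ∎

### B.4 Proof of Theorem 3.3

Let $\theta\in\Theta_n'$ have support $\mathcal S$ of size $j\le s$, and put $\tau_1=\eta/L$. We have $B_\tau\le(\tau+\tau_1)(G+1/\tau_1)$. Apply Jensen's inequality to the null coordinates, whose Bayes factors have mean one. Since $\int(\tau+\tau_1)^jne^{-n\tau}d\tau\le e^{n\tau_1}j!/n^j$,
$$\mathbb E\log\Lambda_1(Y)\le\sum_{\mathcal S}\mathbb E\log\{G(Y_i)+1/\tau_1\}+\frac sL+\log\frac{j!}{n^j}.$$
Deleting $1/\tau_1$ changes each summand by $o(1)$, uniformly. Indeed, $\tau_1G(Y_i)\to\infty$ uniformly on $|Y_i|\ge(1+c_0)\zeta/2$. The complementary event has probability at most $e^{-cL}$, and the change there is $O(L)$.

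For $\Lambda_v$, apply Jensen's inequality on $[(j+1)/n,(j+2)/n]$, which has prior mass at least $e^{-j-2}$. The null coordinates cost $O(s/\zeta)$, so
$$\mathbb E\log\Lambda_v(X)\ge\sum_{\mathcal S}\mathbb E\log G(X_i)+j\log\frac{j+1}{n\sqrt v}-j-\text{rem}.$$
By (A.1), uniformly for $i\in\mathcal S$,
$$\frac{\theta_i^2}{2r}+\mathbb E\log G(Y_i)-\mathbb E\log G(X_i)=\log(1/v)+o(1).$$
Stirling's formula and (2.1) now give $\rho_n(\theta,\hat p_f)\le\frac j2\log(1/v)+\text{rem}$.

For the lower bound, give $s$ fixed coordinates independent priors supported on $[A,2A]$, with $A\ge c_0\zeta$ and Fisher information $O(A^{-2})$. Writing $\mathrm{Ent}$ for differential entropy, the Bayes risk of each such coordinate is
$$\tfrac12\log(1/v)-\{\mathrm{Ent}(\theta_i+Z)-\mathrm{Ent}(\theta_i+\sqrt vZ)\}.$$
By de Bruijn's identity, the term in braces is at most $\gamma/2$ times the Fisher information of the prior. Let $A\to\infty$. ∎

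## Appendix C Proof of Theorem 4.1

### C.1 Upper Bound

Put $\mu_\tau=\zeta_\tau-a$. Given $\tau$, the univariate factors of $\Lambda_1$ and $\Lambda_v$ are $B^{(1)}_\tau$ and $B^{(v)}_\tau$, where
$$B^{(t)}_\tau(y)=(1-\tau)B_{\tau/\sqrt t}(y)+\frac\tau2\sum_{\xi=\pm\mu_\tau\sqrt{v/t}}e^{\xi y-\xi^2/2}B_{\tau/\sqrt t}(y-\xi).$$
Choose $\mathcal S$ as in Appendix B.2, and take $f_+$ unnormalized.

**Upper bound on $\Lambda_1$.** We have
$$e^{\xi y-\xi^2/2}G(y-\xi)\le\frac{Ce^{y^2/2}}{1+(y-\xi)^2}\le C(1+\xi^2)G(y).$$
Therefore $B^{(1)}_\tau\le1+C\tau\log(1/\tau)G$. Put $\tau_1=\eta L$ and $\bar\tau=C\eta L^2$. Since $\tau\log(1/\tau)\le L\max(\tau,\tau_1)$,
$$B^{(1)}_\tau\le(1+\bar\tau G)\max(1,\tau/\tau_1).$$
For $\tau\ge\tau_1$, we have $s\log(\tau/\tau_1)\le n\tau/L\le n\tau/\log(1/\tau)$. Thus $\max(1,\tau/\tau_1)^sf_+(\tau)\le(1+n\tau)^{-2}$ for all $\tau$. Jensen's inequality on the null coordinates gives
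$$\mathbb E\log\Lambda_1(Y)\le\sum_{\mathcal S}\mathbb E\log\{1+\bar\tau G(Y_i)\}-\log n.\tag{C.1}$$

**Noise case for $\Lambda_v$.** Let $\tau\to0$. Then $B_\tau^{(v)}\ge1/2$, and $-\mathbb E\log B^{(v)}_\tau(Z)=\mathbb EF(B^{(v)}_\tau(Z))$.

On $|Z|\le\zeta_\tau$, Lemma 2.1 gives $|B_\tau^{(v)}-1|\le C\tau e^{Z^2/2}$. This region contributes $O(\tau/\zeta_\tau)$.

On $|Z|>\zeta_\tau$, use $F(x)\le x$. The contribution is at most
$$\mathbb E[B_{\tau/\sqrt v}(Z);|Z|>\zeta_\tau]+\tau\,\mathbb P(|\mu_\tau+\vartheta_1/\sqrt v+Z|>\zeta_\tau)=(\gamma+o(1))\tau,$$
because $\vartheta_1\to0$ in probability. Hence
$$-\mathbb E\log B_\tau^{(v)}(Z)\le(\gamma+o(1))\tau.\tag{C.2}$$

**Signal case for $\Lambda_v$.** Lemma 2.1(a) gives $B^{(v)}_\tau\ge(1-C\tau)(1+h_\tau)$, where
$$h_\tau(x)=\tau G(x)/\sqrt v+\tau e^{-\mu_\tau^2/2}\cosh(\mu_\tau x).$$
Fix $\epsilon\in(0,1)$ and let $I=[\eta,(1+\epsilon)\eta]$. Apply Lemma 2.2(b) with $\log(1/\tau)$ in place of $L$. Uniformly for $\tau\in I$,
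$$\sup_\mu U_{h_\tau}(\mu)\le\mathcal R-\gamma+o(1).\tag{C.3}$$

**Conclusion.** We have $\int_If_+\ge\epsilon\eta(1+2s)^{-2}e^{-o(s)}$, so $\log\int_If_+\ge-\log n-\text{rem}$. Restrict $\Lambda_v$ to $I$, and apply Jensen's inequality with the normalized restriction of $f_+$. Combining (2.1) with (C.1)–(C.3),
$$\bar\rho_n(\hat p_+)\le s(\mathcal R-\gamma)+(1+\epsilon)\gamma s+\text{rem}=s(\mathcal R+\epsilon\gamma)+\text{rem}.$$

### C.2 Lower Bound

Let $P$ be uniform on the vectors that have exactly $s$ nonzero entries, each equal to $\pm\sqrt v\mu_*$. Then $R_n$ is at least the Bayes risk of $P$. After averaging over $P$, the term $\mathbb E\log\Lambda_1(Y)$ in (2.1) is a KL divergence, and so is nonnegative. Thus
$$R_n\ge\frac{\gamma s\mu_*^2}2-\mathbb E\log\Lambda_v(X).$$
The prior $P$ is an i.i.d. prior with nonzero probability $\eta$, conditioned on having $s$ nonzero entries. By Stirling's formula, this event has probability at least $c/\sqrt s$. Therefore
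$$\Lambda_v(x)\le C\sqrt s\prod_{i=1}^n\{1-\eta+h(x_i)\},\qquad h(x)=\eta e^{-\mu_*^2/2}\cosh(\mu_*x).$$

**Signal case.** By symmetry, take $x=\mu_*+Z$. Then $h(x)$ is the sum of $\exp\{\mu_*(Z-a)-d\}$, with $d=a^2/2+\log2$, and a positive term of mean $o(1)$. Since $|\log(1+e^{y-d})-(y-d)1\{y>0\}|\le Ce^{-|y|}$,
$$\mathbb E\log\{1+h(\mu_*+Z)\}\le\mu_*\{\phi(a)-a\gamma\}-\gamma d+o(1).$$
As $\mu_*^2/2=L-a\mu_*-a^2/2$, each signal contributes at least
$$\gamma(L+\log2)-\phi(a)\mu_*-o(1)=\mathcal R-\gamma-o(1).$$

**Noise case.** On $|Z|\le\zeta$, use $\log(1-\eta+h)\le h-\eta$. The expectation over this region is at most
$$\eta\{\mathbb P(|\mu_*+Z|\le\zeta)-\mathbb P(|Z|\le\zeta)\}=-(\gamma+o(1))\eta .$$
On $|Z|>\zeta$, the bound $h(Z)\le\eta e^{Z^2/2}$ shows that the logarithm is at most $\log2+(Z^2-\zeta^2)/2$. This region contributes $O(\eta/\zeta)$.

Summing over coordinates gives $R_n\ge s\mathcal R-\text{rem}$. Together with Appendix C.1 and $R_n\le\bar\rho_n(\hat p_+)$, this proves the theorem. ∎
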